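# Anderson localisation of polariton steady states at arbitrary interaction strength

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that Anderson localisation survives in the steady states of the driven-dissipative Gross–Pitaevskii equation for microcavity polaritons, however strong the interaction. Given a standard localisation estimate for the linear array at the emission frequency, every steady state decays exponentially away from the pump, at a rate independent of the interaction and the lifetime. In strongly disordered two-dimensional arrays this holds at all frequencies, beyond a distance of order $(1+|g|N)\ln^3(1/\gamma)$, where $g$ is the interaction, $N$ the population and $\gamma$ the loss rate. A similar bound holds at low frequencies in a continuum model with purely positional disorder. We also construct steady states that attain the lattice bound, up to a constant, over a wide range of lifetimes.

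## Introduction

Disorder can bring the transport of a wave to a halt [1]. For linear waves this is a theorem at strong disorder and near spectral edges [2–4]. Interactions complicate matters, because the density shifts the local frequency and can undo the disorder. In conservative nonlinear lattices, particular localised solutions have been constructed [5,6], and their decay length has been studied in one dimension [7]. At weak nonlinearity, general wave packets stay confined for long times [8,9]. There are also multi-site solutions that spread through the lattice [10], and a driven disordered chain transmits above a threshold [11].

Pumping and loss raise further difficulties. Loss alone confines a wave near its source, so an exponential tail is no proof of Anderson localisation. The steady state also selects its own frequency, and many such states can coexist. A convincing bound must therefore cover all of them, and its decay rate must stay positive as the loss vanishes.

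Microcavity polaritons are a natural setting for this question. They can be trapped by gain alone [12]. Sturges *et al.* [13] found that the inverse participation ratio of the emission from an array of mesas rises with positional disorder, and reproduced this signature by simulating the equations of Ref. [14]. They worked at weak nonlinearity and left strong interactions open. Related studies treat the excitation of Anderson modes in active arrays [15] and lasing in the localised regime [16]. To our knowledge, no localisation bound is known that covers all steady states at arbitrary interaction and vanishing loss.

Here we prove such a bound. Interactions can displace the onset of exponential decay, but only by a distance proportional to $|g|N$ times a power of the logarithm of the lifetime. We then construct states that realise this displacement. All results are analytical.

## Results

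We use the equations of Refs. [13,14] with $\hbar=1$,

$$
i\partial_t\psi=\Big[H+g|\psi|^2+\tfrac i2(Rn_R-\gamma)\Big]\psi,\qquad \partial_tn_R=P-(\gamma_R+R|\psi|^2)n_R .
$$

Here $P\ge0$ is a bounded pump, $n_R$ is the reservoir density, $\gamma_R>0$ is its decay rate and $R>0$ is its coupling to the polaritons. A *steady state* is a nonzero solution $e^{-iEt}\psi(x)$ with stationary reservoir and finite population $N=\int|\psi|^2$. It satisfies

$$
(H-E+g|\psi|^2)\psi=\tfrac i2\Gamma\psi,\qquad \Gamma=\gamma-\frac{RP}{\gamma_R+R|\psi|^2}. \tag{1}
$$

We treat two settings together, writing $|x|$ for the maximum norm.

- **Continuum.** $H=-\nabla^2+V$ on $\mathbb R^d$, with $d\le3$, $g\ge0$ and $\psi$ in the Sobolev space $W^{2,2}$.
- **Lattice.** $H=V-\mathcal J$ on $\mathbb Z^d$, with real symmetric couplings $J_{xy}$ that vanish unless $|x-y|=1$. Now $g$ may have either sign, and integrals mean sums. Triangular arrays are included by using lattice coordinates.

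The coefficients of $H$ are uniformly bounded. They depend on independent random variables attached to the mesas, each acting within a fixed range.

The pump is arbitrary within a distance $\sigma\ge0$ of the origin. Further out we require

$$
P(x)\le\tfrac12P_{\rm th}\quad\text{for }|x|>\sigma,\qquad P_{\rm th}=\gamma\gamma_R/R, \tag{2}
$$

so that $\gamma/2\le\Gamma\le\gamma$ there. Multiplying (1) by $\bar\psi$ and integrating gives the balance law $\int\Gamma|\psi|^2=0$, and hence $N\le\gamma^{-1}\int P$. The Gaussian pump of amplitude $2P_{\rm th}$ simulated in Ref. [13] satisfies (2) and keeps $N$ bounded as $\gamma\to0$.

For that pump $\Gamma\ge-\gamma$ everywhere. The balance law then puts at least a third of the population in $|x|\le\sigma$, whether or not the sample is disordered. We therefore test for localisation through the tails.

Our only input about the disorder concerns the linear problem. Let $Q(s)=\{|x-y|<s+\frac12\}$ denote concentric cubes about some $y\in\mathbb Z^d$. Let $H_Q$ be the restriction of $H$ to $Q=Q(\ell)$, with $\ell$ an integer and with Neumann conditions in the continuum. Call $Q$ *good at $E$* if $G=(H_Q-E)^{-1}$ exists and

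$$
\|G\|\le A\ell^q,\qquad \|1_{Q(s)}\,G\,1_{Q\setminus Q(t)}\|\le e^{-\mu(t-s)}\quad\text{for } s\ge0,\ \ s+\sqrt\ell\le t\le\ell. \tag{3}
$$

**Condition (L).** There are $\mu>0$, $A,q\ge1$, $\ell_0$ and a bounded interval $I$ such that, for each $E\in I$, each cube with $\ell\ge\ell_0$ is good at $E$ with probability at least $1-\varepsilon_d$. Here $\varepsilon_d=(2e\,9^d)^{-2\cdot11^d}$.

Constants $C$ depend only on $d,A,q,\ell_0,I$, the bound and range of the coefficients of $H$, and a positive lower bound for $\mu$.

**Theorem 1.** *Assume (L). Let $\ell$ be the smallest multiple of 4 that is at least $8\mu^{-1}\ln(1/\gamma)$, and let $\gamma$ be small enough that $\ell\ge\max(C,\mu)$. Outside a set of samples of probability at most $C\gamma^7$, the following holds simultaneously for all $g,R,\gamma_R,\sigma$ and all pumps obeying (2). Every steady state with $E\in I$ satisfies*

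$$
\int_{|x|\ge L}|\psi|^2\le N e^{-\mu L/300}\quad\text{for all }L\ge L_*=2\sigma+C\big(\mu\ell^2+|g|N\ell^{q+1}\big). \tag{4}
$$

*For almost every sample this holds for all sufficiently small $\gamma$.*

For comparison, take a clean chain with hopping $J$ and $g=0$, pumped at one site. Direct substitution gives a steady state $\psi_x\propto(ie^{-\kappa})^{|x|}$ with $E=0$ and $\sinh\kappa=\gamma/4J$. Its decay length grows in proportion to the lifetime, whereas the decay length in (4) stays bounded.

Condition (L) can be verified in two models.

**Model A (strongly disordered array).** The lattice is hypercubic or triangular. The on-site energies $V_x$ are independent and uniform on $[0,1]$, which fixes the unit of energy. The mesas are also displaced at random, independently of each other and of $V$. The coupling of two neighbours is any function of their positions with values in $[J^2,J]$, where $J\le J_0(d)$ is small.

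**Model B (purely positional disorder).** In the continuum plane, $V(x)=\sum_{i\in\mathbb Z^2}v(x-i-\omega_i)$. The well $v\le0$ is smooth, radial, nonzero and supported in a disc of radius $r<1/4$. The displacements $\omega_i$ are independent and uniform on $[r-\frac12,\frac12-r]^2$.

**Corollary.** *In Model A, (4) holds for steady states of every frequency, with $q=d$, $\mu=\frac18\ln(1/J)$ and constants independent of $J$. In Model B, it holds with some finite $q$ for frequencies in an interval at the bottom of the spectrum.*

Thus in a fixed two-dimensional array of type A, exponential decay begins within a distance of order $(1+|g|N)\ln^3(1/\gamma)$ of the pump.

The exponent has a simple interpretation. Tunnelling can offset the loss across a distance of order $\ell$. Among the $\ell^d$ sites in that range, the one closest to resonance is detuned by about $\ell^{-d}$. The total available interaction shift is $|g|N$, enough to tune about $|g|N\ell^d$ such sites. Placed in a row, they span a distance $|g|N\ell^{d+1}$. These chains are a self-tuned version of Pendry's necklace states [17], and our second theorem constructs them.

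**Theorem 2.** *In Model A, let $g<0$, or let $g>0$ with the lattice hypercubic. There are $c,C>0$, depending only on $d$, with the following property. Suppose that*

$$
h=\frac{\ln(1/\gamma)}{\ln(1/J)}\ge C,\qquad 1\le\nu\le\gamma^{-1/20}.
$$

*With probability at least $1-Ch^{-d}$, there is a pump on the single site $0$ that supports a steady state with $c\nu\le|g|N\le C\nu$ and*

$$
\sum_{|x|\ge L}|\psi_x|^2\ge cN\quad\text{for}\quad L=c\,\nu\,h\min\big(h^d,J^{-1/2}\big). \tag{5}
$$

*For a given sample and given $g,\nu,R,\gamma_R$, the ratio $P/P_{\rm th}$ has a bound independent of $\gamma$.*

At fixed $J$, (5) grows like $|g|N\ln(1/\gamma)$, so no lifetime-independent radius can confine all steady states.

Now let $d\ge2$ and $\ln(1/J)\le h\le J^{-1/(2d)}$. In Theorem 1 we then have $\ell\approx64h$ and $\mu\ell^2\le Ch^{d+1}$, so the two theorems match. For a single pumped site, and $g$ and $\nu$ as in Theorem 2, the greatest reach of a steady state with $|g|N$ of order $\nu$ is, up to constant factors,

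$$
|g|N\left(\frac{\ln(1/\gamma)}{\ln(1/J)}\right)^{d+1}. \tag{6}
$$

## Discussion

Theorem 1 advances from the signature of Ref. [13] to a proof of exponential localisation, and removes the restriction to weak nonlinearity. The disorder sets the decay rate in (4), while the interaction and lifetime enter only through the radius $L_*$. This suggests an experimental test: measure the tails outside the pump while increasing the lifetime at fixed $P/P_{\rm th}$.

The results have limits. We have not verified (L) for the particular sample of Ref. [13], a triangular array with positional disorder alone. The constants are not evaluated, so we make no quantitative prediction at its linewidth. The theorems concern single-frequency mean-field states, and we do not claim that the states of Theorem 2 are stable. At fixed disorder and $\gamma\to0$, we have shown only that the optimal power of the logarithm lies between $1$ and $d+1$.

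Theorem 1 extends to any model for which (L) becomes available. A natural candidate is the weakly disordered square lattice, where pure point spectrum has recently been announced [18]. Multimode and chaotic attractors remain open.

## Methods

### Proof of Theorem 1

The proof has four steps.

1. A good cube holding little population suppresses $\psi$ by a factor $\gamma^{3/4}$.
2. A closed layer of such cubes suppresses the entire population outside it.
3. At every frequency, every long path meets many good cubes.
4. The population is too small to spoil most of them.

Good cubes and path counting are standard in linear localisation theory [2]. Barriers to mass transport appear in the weakly nonlinear problem in Ref. [8].

**Local estimates.** Write $\|\cdot\|_X$ for the $L^2$ norm on $X$, and $X^+$ for the points within distance 1 of $X$. There is $C_0\ge1$, independent of $g$, such that

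$$
\big\||\psi|^2\psi\big\|_X\le C_0\|\psi\|_{X^+}^3,\qquad\text{and in the continuum}\quad\|\nabla\psi\|_X\le C_0\|\psi\|_{X^+}. \tag{7}
$$

On the lattice this follows from $\sup_X|\psi|\le\|\psi\|_X$. In the continuum, Kato's inequality [19] and $g\ge0$ give

$$
\nabla^2|\psi|\ge(V-E+g|\psi|^2)|\psi|\ge-C|\psi| .
$$

The local maximum estimate for subsolutions ([20], Theorem 8.17) then yields $\sup_X|\psi|\le C\|\psi\|_{X^+}$.

For the gradient, take a Lipschitz cutoff $\chi$ equal to 1 on $X$ and 0 outside $X^+$. Multiply (1) by $\chi^2\bar\psi$, integrate and take the real part. The $\Gamma$ term vanishes and the interaction term is nonnegative, so

$$
\|\chi\nabla\psi\|^2\le C\|\chi\nabla\psi\|\,\|\psi\|_{X^+}+C\|\psi\|_{X^+}^2 .
$$

This proves (7).

**Step 1.** Call $Q=Q(\ell)$ *light* if $8C_0A\ell^q|g|\,\|\psi\|_Q^2\le1$. Suppose that $Q$ is light, lies in $|x|>\sigma$, and is good at some $E'$ with $|E-E'|\le\gamma$. We claim that

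$$
\|\psi\|_{Q(\ell/2)}\le\gamma^{3/4}\|\psi\|_Q. \tag{8}
$$

Put $M=\|\psi\|_Q$, which we may assume is nonzero, and $u(s)=\|\psi\|_{Q(s)}/M\le1$. In the continuum, let $\chi$ be a smooth cutoff equal to 1 on $Q(\ell-3)$ and supported in $Q(\ell-2)$, with uniformly bounded derivatives. On the lattice, let $\chi=1_{Q(\ell-2)}$. Equation (1) gives

$$
\chi\psi=(H_Q-E')^{-1}\Big\{[H,\chi]\psi+\big(E-E'+\tfrac i2\Gamma\big)\chi\psi-g\chi|\psi|^2\psi\Big\}.
$$

The commutator term vanishes on $Q(\ell-3)$ and has norm at most $CM$. The second term has norm at most $2\gamma M$.

Split the cubic term into its parts inside and outside $Q(t)$. By (7) and lightness, their norms are at most $Mu(t+1)^3/(8A\ell^q)$ and $M$ respectively. Using (3), for $s\ge0$ and $s+\sqrt\ell\le t\le\ell-3$,

$$
u(s)\le\tfrac18u(t+1)^3+2A\ell^q\gamma+C_1e^{-\mu(t-s)}, \tag{9}
$$

with a constant $C_1\ge1$. Define $\theta_0=1$, $s_0=\ell-2$ and

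$$
\theta_{k+1}=\max\big(\tfrac12\theta_k^2,\gamma^{3/4}\big),\qquad s_{k+1}=s_k-1-\sqrt\ell-\mu^{-1}\ln(4C_1/\theta_{k+1}).
$$

For large $\ell$ we have $\ln(1/\gamma)\ge\mu\ell/9$, and hence $4A\ell^q\gamma\le\gamma^{3/4}$. Suppose that $u(s_k)\le\theta_k$, and apply (9) with $t=s_k-1$ and $s=s_{k+1}$. The three terms are at most $\frac14\theta_{k+1}$, $\frac12\theta_{k+1}$ and $\frac14\theta_{k+1}$. Thus $u(s_{k+1})\le\theta_{k+1}$.

Until the last step, $\ln(1/\theta_k)$ at least doubles each time. The value $\gamma^{3/4}$ is therefore reached after $k_*=O(\ln\ell)$ steps, where we used $\mu\le\ell$. Moreover $\sum_{k\le k_*}\ln(1/\theta_k)\le\frac94\ln(1/\gamma)$. The total width used is

$$
\ell-s_{k_*}\le2+k_*\big(1+\sqrt\ell+\mu^{-1}\ln4C_1\big)+\tfrac9{32}\ell\le\tfrac12\ell .
$$

So every step was admissible, and (8) follows.

**Step 2.** Tile space by blocks $B_j=\frac\ell2j+[-\frac\ell4,\frac\ell4)^d$, $j\in\mathbb Z^d$, and let $Q_j$ be the cube $Q(\ell)$ centred at $\frac\ell2j$. Each point lies in at most $5^d$ of these cubes. Blocks $j$ and $j'$ are adjacent if $|j-j'|=1$.

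Fix $E'$ with $|E-E'|\le\gamma$. Let $S$ consist of the blocks whose cubes meet $|x|\le\sigma$. Call a block *opaque* if it is not in $S$ and its cube is light and good at $E'$.

Let $\tau(j)$ be the least number of opaque blocks, counting $j$ itself, on a path of adjacent blocks from $S$ to $j$. Set

$$
\Omega_k=\bigcup_{\tau(j)\ge k}B_j,\qquad N_k=\|\psi\|_{\Omega_k}^2 ,
$$

so that $N_k=N$ for $k\le0$.

For $k\ge1$, let $\partial_k$ be the set of blocks of $\Omega_k$ adjacent to a block outside $\Omega_k$. The function $\tau$ can increase only on entering an opaque block, and then by at most one. All blocks of $\partial_k$ are therefore opaque.

Take $\chi=1_{\Omega_k}$ on the lattice and $\chi=(1-\operatorname{dist}(x,\Omega_k))_+$ in the continuum. Its support avoids $|x|\le\sigma$, so (1) gives

$$
\tfrac\gamma4N_k\le\tfrac12\int\chi\Gamma|\psi|^2=\operatorname{Im}\int\chi\bar\psi H\psi .
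$$

The right side is the current entering $\Omega_k$. In the continuum it equals $\operatorname{Im}\int\bar\psi\,\nabla\chi\cdot\nabla\psi$. On the lattice it equals $-\sum_{x\in\Omega_k,\,y\notin\Omega_k}J_{xy}\operatorname{Im}\bar\psi_x\psi_y$. By (7) and Cauchy–Schwarz, either expression is at most $C$ times the population within distance 2 of the blocks of $\partial_k$. Applying (8),

$$
\gamma N_k\le C\gamma^{3/2}\sum_{j\in\partial_k}\|\psi\|_{Q_j}^2\le C\gamma^{3/2}N_{k-2}.
$$

The last inequality holds because $Q_j$ is covered by blocks within two steps of $j$, on which $\tau\ge k-2$. For small $\gamma$ we obtain $N_k\le\gamma^{1/4}N_{k-2}$, and so

$$
N_k\le\gamma^{k/8}N. \tag{10}
$$

**Step 3.** Choose a grid of at most $Ce^{\mu\ell/8}$ frequencies in $I$, such that every $E\in I$ lies within $e^{-\mu\ell/8}\le\gamma$ of a grid point.

There are at most $(2n+1)^d3^{dn}\le9^{dn}$ self-avoiding paths of $n$ blocks that start at an index $|j|\le n$. Each has at most $2^n$ subsets. Any set of at least $n/2$ blocks contains at least $n/(2\cdot11^d)$ blocks at mutual index distance at least 6. For large $\ell$, their cubes depend on disjoint sets of random variables.

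At a given grid frequency, the probability that some such path has at least $n/2$ cubes that are not good is therefore at most

$$
9^{dn}\,2^n\,\varepsilon_d^{\,n/(2\cdot11^d)}=e^{-n}.
$$

Sum over $n\ge\mu\ell$ and over the grid. Except with probability $Ce^{-7\mu\ell/8}\le C\gamma^7$, all these paths have at least $n/2$ good cubes at every grid frequency.

The exceptional event depends only on $H$ and $\ell$. Its probabilities are summable in $\ell$, so the Borel–Cantelli lemma will give the almost-sure statement.

**Step 4.** Take a sample outside the exceptional event, any steady state with $E\in I$, and the nearest grid point $E'$. Since $\sum_j\|\psi\|_{Q_j}^2\le5^dN$, the number of cubes that are not light is at most

$$
n_*=8\cdot5^dC_0A\ell^q|g|N .
$$

Let $B_j$ contain a point with $|x|\ge L\ge L_*$. A path realising $\tau(j)$ can be chosen self-avoiding, with only its first block in $S$. Because $L\ge2\sigma+3\ell$, it has $n\ge L/\ell$ blocks and starts at an index of norm at most $n$.

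A large enough constant in (4) ensures that $n\ge\mu\ell$ and $n\ge4+4n_*$. Step 3 then gives

$$
\tau(j)\ge\frac n2-1-n_*\ge\frac n4\ge\frac L{4\ell}.
$$

By (10), the population in $|x|\ge L$ is at most $N\gamma^{L/(32\ell)}\le Ne^{-\mu L/288}$. ∎

### Proof of the Corollary

**Model A.** Condition on the displacements, and let $z$ be the coordination number. Wegner's estimate [21] bounds the probability that $H_Q$ has an eigenvalue within $\eta$ of $E$ by $2\eta(2\ell+1)^d$. The first bound in (3), with $q=d$, therefore fails with probability at most $2\cdot3^d/A$.

For the second bound we recall the fractional-moment argument [3]. On any finite set of sites, $G(x,x)=(V_x-w)^{-1}$ with $w$ independent of $V_x$. For $y\ne x$,

$$
G(x,y)=G(x,x)\sum_{x'}J_{xx'}G^{(x)}(x',y),
$$

where $G^{(x)}$ is the resolvent with site $x$ deleted. Since $\int_0^1|v-w|^{-1/2}dv<3$, induction on the number of sites gives

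$$
\mathbb E|G(x,y)|^{1/2}\le3\big(3z\sqrt J\big)^{|x-y|}\le3J^{|x-y|/4}
$$

for small $J$. Markov's inequality shows that $|G(x,y)|>J^{|x-y|/4}$ has probability at most $3J^{|x-y|/8}$.

Take a union over pairs with $|x-y|\ge\sqrt\ell$. With probability tending to one, uniformly in $E$ and $J\le J_0$, the second norm in (3) is at most $(2\ell+1)^dJ^{(t-s)/4}\le J^{(t-s)/8}$. This proves (L) on $I=[-1,2]$.

Outside this interval $|V_x-E|\ge1$, and the Neumann series in $\mathcal J$ shows that every large cube is good. Steps 1, 2 and 4 use no bound on $E$ on the lattice, so they apply with $E'=E$.

**Model B.** We use two results of Klopp, Loss, Nakamura and Stolz ([4], Sections 4 and 5.1), the second obtained through the bootstrap multiscale analysis of Ref. [22]. On an interval $I$ at the bottom of the spectrum:

- For some $\alpha\in(0,1)$, the probability of an eigenvalue of $H_Q$ within $\eta$ of $E\in I$ is at most $C\eta^\alpha\ell^d$.
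- There are $\mu'>0$ and scales $r_k\to\infty$, with $r_{k+1}\le r_k^2$, at which cubes are regular with high probability. That is, for each $E\in I$, the resolvent of a cube of side $r_k$, taken from its centre to its boundary layer, has norm at most $e^{-\mu'r_k}$, except with probability smaller than any power of $1/r_k$.

The first result gives the first bound in (3), with $q=d/\alpha$ and $A$ large.

For the second, choose $r=r_k\in[\ell^{1/8},\ell^{1/4}]$. With probability tending to one, all cubes of side $r$ with integer centres inside $Q$ are regular. Let $Y=Q\setminus Q(t)$, and let $1_x$ project onto the unit cell at $x$. As long as the small cube about $x$ lies in $Q(t)$, the geometric resolvent inequality [22] gives

$$
\|1_xG1_Y\|\le Cr^de^{-\mu'r}\max_{|x'-x|\le r}\|1_{x'}G1_Y\|.
$$

Starting in $Q(s)$, iterate this at least $(t-s)/r-2$ times and finish with $\|G\|\le A\ell^q$. Summing over the starting cells gives (3) with $\mu=\mu'/2$, since $t-s\ge\sqrt\ell$ absorbs all powers of $\ell$. ∎

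### Proof of Theorem 2

On a hypercubic lattice, the substitution

$$
\psi_x\to(-1)^{x_1+\dots+x_d}\bar\psi_x,\qquad V\to1-V,\qquad E\to1-E,\qquad g\to-g
$$

preserves (1) and the law of $V$. We may therefore assume $g<0$.

We first build a lossless state by continuation from uncoupled sites, following MacKay and Aubry [23], and then switch on the loss. Both stages use a standard lemma. Suppose that $F'$ is Lipschitz with constant $\Lambda\ge1$ on the unit ball about $a$, that $\|F'(a)^{-1}\|\le\mathcal K$ with $\mathcal K\ge1$, and that $4\Lambda\mathcal K^2\|F(a)\|\le1$. Then $F$ has a zero within $2\mathcal K\|F(a)\|$ of $a$. Indeed, $f\mapsto f-F'(a)^{-1}F(f)$ is a contraction of that ball into itself.

**Choice of sites.** With $C_2$ a large constant, and $J_0$ small enough that $C_2\sqrt{J_0}\le1$, set

$$
b=\Big\lfloor\frac h{160d}\Big\rfloor,\qquad\Delta=\max\big(b^{-d},C_2\sqrt J\big),\qquad K=\Big\lceil\frac\nu\Delta\Big\rceil .
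$$

Then $\nu\le K\Delta\le2\nu$. For $k=1,\dots,K$, let $x^k$ minimise $V$ on the cube $kb\,e_1+\{0,\dots,b-1\}^d$. Put $x^0=0$ and $\mathcal B=\{x^0,\dots,x^K\}$.

The $K$ minima are independent, with mean at most $b^{-d}$ and variance at most $b^{-2d}$. By Chebyshev's inequality their sum is at most $2K\Delta$, except with probability at most $b^{-d}$. We work on this event.

Put $E=-\Delta$, $D=V+\Delta$ and $\phi=\sqrt{|g|}\,\psi$. Then $\Delta\le D\le2$ and $\sum_{\mathcal B}D\le8\nu$, and (1) becomes

$$
(D-|\phi|^2-\mathcal J)\phi=\tfrac i2\Gamma\phi. \tag{11}
$$

**The lossless state.** Apply the lemma to $F(\varphi)=(D-\varphi^2-\mathcal J)\varphi$ on real bounded sequences, at $a=\sqrt D\,1_{\mathcal B}$. The diagonal part of $F'(a)$ has modulus at least $\Delta$, and $\|\mathcal J\|\le zJ\le\Delta/4$. Thus $\|F'(a)^{-1}\|\le2/\Delta$, while $\|F(a)\|\le2zJ\le2z\Delta^2/C_2^2$.

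For large $C_2$ we obtain a zero $\varphi$ with $|\varphi-a|\le\Delta/50$ at every site. In particular, $|\varphi^2-a^2|\le\Delta/12$.

Off $\mathcal B$, iterate $\varphi=(D-\varphi^2)^{-1}\mathcal J\varphi$. The operator has nonnegative entries and norm at most $3/11$, in both the supremum and the square-summable norms. Hence $\varphi\ge0$ and $\|\varphi\|_{\mathcal B^c}\le\frac12\|\varphi\|_{\mathcal B}$. It follows that

$$
\|\varphi\|^2\le11\nu,\qquad\sum_{|x|\ge Kb/2}\varphi_x^2\ge\frac K2\cdot\frac{11}{12}\Delta\ge\frac\nu3. \tag{12}
$$

For neighbours $x,y$ we have $2\varphi_x\ge(\mathcal J\varphi)_x\ge J^2\varphi_y$. So $\varphi>0$ everywhere and $\varphi_x\ge J^3\varphi_y$. Join consecutive sites of $\mathcal B$ by paths of at most $2db$ bonds. Since $\varphi\ge\sqrt\Delta/2\ge J$ on $\mathcal B$, we have $\varphi\ge J^{7db}$ along these paths.

**The linearised operators.** Let $T_+=D-3\varphi^2-\mathcal J$ and $T_-=D-\varphi^2-\mathcal J$, acting on square-summable sequences. The estimates above give

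$$
\|T_+^{-1}\|\le2/\Delta,\qquad T_-+1_{\mathcal B}\ge\Delta/2 .
$$

Because $T_-\varphi=0$ and $\varphi>0$, every finitely supported real $f$ satisfies

$$
\langle f,T_-f\rangle=\sum_{\text{bonds}}J_{xy}\varphi_x\varphi_y\Big(\frac{f_x}{\varphi_x}-\frac{f_y}{\varphi_y}\Big)^2 .
$$

Suppose that $f_0=0$. Each $x^k$ is joined to $0$ by a self-avoiding path of at most $2dbK$ bonds, on which $J_{xy}\varphi_x\varphi_y\ge J^{16db}$. Cauchy–Schwarz along this path gives

$$
f_{x^k}^2\le\varphi_{x^k}^2\,2dbK\,J^{-16db}\langle f,T_-f\rangle .
$$

Sum over $k$, and use (12), $K\le2\nu/\Delta$ and $\Delta^{-2}\le1/J$. For small $J$,

$$
\|f\|^2\le\frac2\Delta\big(\langle f,T_-f\rangle+\|f\|_{\mathcal B}^2\big)\le\mathcal K\langle f,T_-f\rangle,\qquad\mathcal K=\nu^2J^{-20db}.
$$

Thus both $T_+$ and the restriction of $T_-$ to $\mathbb Z^d\setminus\{0\}$ have inverses of norm at most $\mathcal K$. The choices of $b$ and $\nu$ give $\mathcal K\le\gamma^{-9/40}$, and hence $\mathcal K^2\gamma\sqrt\nu\le\gamma^{1/2}$.

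**Loss and pump.** Write $\phi=\alpha+i\beta$, with $\alpha,\beta$ real and square-summable and $\beta_0=0$. Consider

$$
(D-\alpha^2-\beta^2-\mathcal J)\alpha+\tfrac\gamma2\beta=0\quad\text{at all sites},
$$

$$
(D-\alpha^2-\beta^2-\mathcal J)\beta-\tfrac\gamma2\alpha=0\quad\text{at }x\ne0 .
$$

At $(\varphi,0)$ the residual is at most $2\gamma\sqrt\nu$. The derivative differs by at most $\gamma/2$ from the direct sum of the two operators just inverted, so its inverse has norm at most $2\mathcal K$. Its Lipschitz constant on the unit ball is an absolute constant, because the supremum norm is bounded by the square-summable norm.

The lemma gives a solution with $\|\phi-\varphi\|\le8\gamma^{1/2}$. As $\gamma=J^h$, this also gives $\phi_0^2\ge D_0/2>0$.

Equation (11) now holds with $\Gamma=\gamma$ at every $x\ne0$. At the origin, $\phi_0$ is real and the left side is purely imaginary, so (11) holds there with some real $\Gamma_0$. The balance law forces $\gamma-\Gamma_0=\gamma N/|\psi_0|^2$. This is precisely the gain supplied by the pump

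$$
P(0)=P_{\rm th}\Big(\frac N{|\psi_0|^2}+\frac{RN}{\gamma_R}\Big)>0,\qquad P(x)=0\ \text{ for }x\ne0 .
$$

Since $N\le C\nu/|g|$ and $N/|\psi_0|^2\le C\nu/V_0$, the ratio $P/P_{\rm th}$ is bounded independently of $\gamma$.

Finally, (12) persists for $\phi$ with adjusted constants. Together with $|g|N=\|\phi\|^2$ and

$$
\frac{Kb}2\ge\frac{\nu b}{2\Delta}\ge c\,\nu h\min\big(h^d,J^{-1/2}\big),
$$

this proves (5). ∎
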